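\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\vac}{\rho_{\rm vac}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{Intervals between dimensions of primary operators of given spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the gaps in the spin $J$ spectrum of a unitary two-dimensional conformal field theory with $c>1$ and a twist gap. At bounded twist above $(c-1)/12$ the gaps are $O(|J|^{-1/2})$, and we construct modular invariant positive spectra which attain this order. This answers a question of Pal, Qiao and van Rees, who obtained the exponent $1/4-\eps$. When the twist gap is at least $5(c-1)/108$ we also find the best constant, both at large spin and at fixed spin.
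\end{abstract}

\section{Introduction}

Let $c>1$, $a=\sqrt{(c-1)/12}$ and $0<\tau\le a^2$. Consider pairs $(\Delta,J)\in\R\times\Z$, where $\Delta$ is called the dimension, $J$ the spin and $\Delta-|J|$ the twist. Put
$$\vac=\delta_{(0,0)}-\delta_{(1,1)}-\delta_{(1,-1)}+\delta_{(2,0)}.$$
By a \emph{spectrum with twist gap $\tau$} we mean a positive measure $\rho$ on the set $\Delta-|J|\ge\tau$ such that the integral
$$Z(s,t)=\int e^{-\pi s(\Delta-J-a^2)-\pi t(\Delta+J-a^2)}\,d(\vac+\rho)$$
converges for $s,t>0$ and satisfies
\begin{equation}\label{mod}
Z(s,t)=(st)^{-1/2}Z(1/s,1/t).
\end{equation}
This is the setting of \cite{PQR}. The Virasoro primary operators of a unitary modular invariant conformal field theory with central charge $c$, a unique vacuum and twist gap $\tau$ form such a spectrum. We write $N_J(I)=\rho(I\times\{J\})$ and ask how long an interval with $N_J(I)=0$ can be.

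Cardy's formula \cite{Car} predicts the size of $N_J(I)$. For twists greater than $a^2$ set
$$X=\sqrt{\Delta-|J|-a^2},\qquad Y=\sqrt{\Delta+|J|-a^2}.$$
The predicted density of dimensions is
$$\mathcal C=\frac{2\,\omega(X)\omega(Y)}{XY},\qquad
\omega(x)=\cosh(2\pi ax)-\cosh\bigl(2\pi\sqrt{a^2-2}\,x\bigr).$$
If all spins are counted together, the gaps are asymptotically at most $1$. This was conjectured by B.~Mukhametzhanov and A.~Zhiboedov \cite{MZ} and proved by S.~Ganguly and S.~Pal \cite{GP}. For a single spin, Mukhametzhanov and Pal \cite{MP} obtained the following bound, which does not require a twist gap.

\begin{theorem}
For fixed $J$ the consecutive dimensions of primary operators of spin $J$ satisfy $\limsup(\Delta_{n+1}-\Delta_n)\le2$.
\end{theorem}

For growing spin the strongest known result is due to Pal, J.~Qiao and B.~van Rees \cite{PQR}.

\begin{theorem}
Let $\rho$ be a spectrum with a twist gap. In any bounded interval of twists above $a^2$, the largest gap at spin $J$ is $o(|J|^{-1/4+\eps})$ for every $\eps>0$.
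\end{theorem}

They also prove Cardy's formula in windows of length $|J|^{-1/4+\eps}$, and they ask whether their bound for the gaps can be saturated or improved. Our aim is to find the true order. Let $b=\sqrt{a^2-\tau}$ and
$$G_0=\frac{4XY}{(X+Y)^2},\qquad G=\max\left(G_0,\ \frac{2bX}{aX+(a-b)Y}\right).$$

\begin{theorem}\label{main}
Let $\rho$ be a spectrum with twist gap $\tau$ and let $\lambda>0$ be fixed. Then
$$\lambda-1-o(1)\le\frac{N_J([\Delta,\Delta+\lambda G])}{G\,\mathcal C}\le\lambda+1+o(1)$$
as $X^2Y\to\infty$, uniformly in $\Delta$ and $J$. If $\tau\ge5(c-1)/108$, then $G=G_0$.
\end{theorem}

This improves Theorem 2 and, in the presence of a twist gap, Theorem 1.

\begin{corollary}\label{cor}
Let $\rho$ be a spectrum with twist gap $\tau$.

{\rm(i)} In any bounded interval of twists above $a^2$, the largest gap at spin $J$ is $O(|J|^{-1/2})$. A gap containing a fixed twist $t>a^2$ has length at most
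$$(1+o(1))\max\left(2,\frac b{a-b}\right)\sqrt{\frac{2(t-a^2)}{|J|}}.$$

{\rm(ii)} If the twists in $I$ stay in a compact subset of $(a^2,\infty)$ and $|I||J|^{1/2}\to\infty$, then $N_J(I)\sim\int_I\mathcal C\,d\Delta$.

{\rm(iii)} At fixed spin the gaps are asymptotically at most $\max\bigl(1,\frac{2b}{2a-b}\bigr)<2$.
\end{corollary}

The quantity $G_0$ cannot be lowered, even for $\tau=a^2$.

\begin{theorem}\label{sharp}
Let $c>1$ and $\eps>0$. Let $(\Delta_n,J_n)$ be a sequence with $\Delta_n\to\infty$ such that either

{\rm(a)} $\Delta_n-|J_n|$ is a constant greater than $a^2$, or

{\rm(b)} $|J_n|/\Delta_n$ tends to a limit less than $1$.

\noindent Then there is a spectrum with twist gap $(c-1)/12$ having the following property. For infinitely many $n$ we have $N_{J_n}(I)=0$ for some interval $I$ of length at least $(1-\eps)G_0$ at distance $O(G_0)$ from $\Delta_n$. Here $G_0$ is evaluated at $(\Delta_n,J_n)$.
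\end{theorem}

Thus the exponent $1/2$ is optimal for all $c$ and $\tau$, and the constants in Corollary \ref{cor} are optimal for $\tau\ge5(c-1)/108$.

\begin{remark}
Optimality refers to the class of spectra defined above. As in \cite{PQR}, the measure $\rho$ need not be discrete. Our examples are not discrete, and we do not claim that they come from field theories.
\end{remark}

\begin{remark}
Extremal functions of Beurling and Selberg were brought into this subject in \cite{MP}. We isolate a spin by Fourier inversion, as in \cite{MP,PQR}. Repeated use of modular invariance, on which Lemma \ref{low} rests, appears in other forms in \cite{HKS,DPQ}. The Poincar\'e series of Section 3 are those of \cite{MW,KM}, and the failure of their positivity near twist $a^2$ was found in \cite{BOSW}.
\end{remark}

\section{Proof of the main theorem}

We shall decompose a test function concentrated on one spin into Gaussian wave packets and show that, for each packet, the vacuum dominates on the dual side.

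By symmetry we may take $J\ge0$. Introduce coordinates $x^2=\Delta-J-a^2$ and $y^2=\Delta+J-a^2$, and divide each mass equally among the points $(\pm x,\pm y)$. Then $\rho$, $\vac$ and $\mu=\vac+\rho$ become even in $x$ and in $y$. The spin of a point is $j=(y^2-x^2)/2$. On the support of $\rho$ each coordinate is real or belongs to $[-ib,ib]$.

We write $e(t)=e^{2\pi it}$ and take Fourier transforms with the kernel $e(-x\xi)$. Implied constants may depend on $\rho$ and on fixed test functions. The sign $\lessapprox$ means $\ll$ up to a factor which is polynomial in the real parameters involved. Note that
\begin{equation}\label{om}
\omega(x)\asymp\min(1,x^2)e^{2\pi a|x|}\qquad(x\in\R).
\end{equation}

We begin with a summation formula.

\begin{lemma}\label{sum}
Let $f(x,y)=\exp(-\pi sx^2-\pi ty^2+zx+z'y)$, where $s,t,z,z'$ are complex and $\re s,\re t>0$. Then
$$\int f\,d\mu=\int\widehat f\,d\mu,\qquad
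\int\widehat f\,d\vac=\iint_{\R^2}f(x,y)\,\omega(x)\omega(y)\,dx\,dy.$$
\end{lemma}

\begin{proof}
For $z=z'=0$ the first identity is the analytic continuation of \eqref{mod}. Differentiation in $s$ and $t$ extends it to $x^ky^le^{-\pi sx^2-\pi ty^2}$ with $k,l$ even. If $k$ or $l$ is odd, both sides vanish. So the two sides are entire functions of $(z,z')$ with equal Taylor coefficients. The second identity holds because $\int e(-\xi x-\eta y)\,d\vac=\omega(\xi)\omega(\eta)$.
\end{proof}

\begin{lemma}\label{count}
For real $u,v$ we have
$$\int e^{-(\re x-u)^2-(\re y-v)^2}d\rho\lessapprox e^{2\pi a(|u|+|v|)}.$$
\end{lemma}

\begin{proof}
Since $x^2,y^2\ge-a^2$ on the support of $\mu$, formula \eqref{mod} gives $Z(s,t)\ll(st)^{-1/2}e^{\pi a^2(1/s+1/t)}$ for $s,t\le1$. Let $p,q\ge a$ and take $s=a/p$, $t=a/q$. We find that the set $|\re x|\le p$, $|\re y|\le q$ has mass at most
$$e^{\pi sp^2+\pi tq^2}(Z(s,t)+O(1))\ll\sqrt{pq}\,e^{2\pi a(p+q)}.$$
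It remains to sum over unit squares.
\end{proof}

The main difficulty comes from twists below $a^2$, because an oscillating test function is exponentially large at imaginary points. For $u,v\ge0$ put
$$M_1(u,v)=\int_{x\in\R,\ y\notin\R}e^{-\pi(x-u)^2+\pi|y|^2}\cosh(2\pi v|y|)\,d\rho.$$
Define $M_2$ by exchanging the roles of $x$ and $y$, and let $M=M_1+M_2$.

\begin{lemma}\label{low}
We have $M(u,v)\lessapprox e^{2\pi L(u,v)}$, where
$$L(u,v)=\max\bigl(au,\ (a-b)u+bv,\ b(u+v)\bigr).$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{sum} to
$$f=e^{-\pi(x-u)^2-\pi y^2}e(vy),\qquad\widehat f=e^{-\pi x^2-\pi(y-v)^2}e(-ux).$$
In $\int f\,d\mu$, the part of $\rho$ with $x\in\R$, $y\notin\R$ gives exactly $M_1(u,v)$, by evenness. The part with $y\in\R$ gives $\lessapprox e^{2\pi au}$ by Lemma \ref{count}. The rest of $\rho$ and the vacuum have bounded support and give $O(e^{2\pi av})$. In the same way $\int\widehat f\,d\mu$ is $M_2(v,u)$ with an error $\lessapprox e^{2\pi au}+e^{2\pi av}$. Adding the relation with $x$ and $y$ exchanged, we obtain
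\begin{equation}\label{rec}
|M(u,v)-M(v,u)|\lessapprox e^{2\pi a\max(u,v)}.
\end{equation}
On the other hand, positivity and the twist gap give
\begin{equation}\label{lip}
M(u,v)\le e^{2\pi b(v-v')}M(u,v')\qquad(0\le v'\le v).
\end{equation}
Using \eqref{lip}, then \eqref{rec}, then \eqref{lip} again, we get for $u\ge1$
$$M(u,u)\le e^{4\pi b}M(u-1,u-1)+E(u),\qquad E(u)\lessapprox e^{2\pi au}.$$
Iteration yields $M(u,u)\lessapprox e^{2\pi\max(a,2b)u}$. For $u\le v$ it now follows from \eqref{lip} that
$$M(u,v)\lessapprox\exp\bigl(2\pi\max((a-b)u+bv,\ b(u+v))\bigr).$$
For $u>v$ we apply this bound to $M(v,u)$ and use \eqref{rec}, noting that $(a-b)v+bu\le au$.
\end{proof}

Now fix $(\Delta,J)$ as in Theorem \ref{main}, so that $0<X\le Y$ and $Y$ is large. Put
$$S=X+Y,\qquad K_0=\frac{S^2}{2Y},\qquad K_*=\min\Bigl(K_0,\ \frac{aS}b-Y\Bigr),$$
with $K_*=K_0$ if $b=0$. Then $S/2\le K_0\le S$, $K_*\asymp S$, $G_0=2X/K_0$ and $G=2X/K_*$.

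For real $K,\alpha$ consider the wave packet
$$f_{K,\alpha}(x,y)=e^{-\pi(x-X)^2-\pi(y-Y)^2}e\bigl(K(x-X)+\alpha(j-J)\bigr).$$
Its frequency at $(X,Y)$ is
$$\xi=K-\alpha X,\qquad\eta=\alpha Y,$$
and Gaussian integration gives
\begin{equation}\label{ft}
\widehat f_{K,\alpha}(x,y)=\frac{e(-Xx-Yy)}{\sqrt{1+\alpha^2}}
\exp\left(-\frac{\pi(x-\xi)^2}{1+i\alpha}-\frac{\pi(y-\eta)^2}{1-i\alpha}\right).
\end{equation}
So for $|\alpha|\le1$ and $|\im x|,|\im y|\le a$ we have
\begin{equation}\label{ftb}
\widehat f_{K,\alpha}\ll\exp\bigl(-(\re x-\xi)^2-(\re y-\eta)^2+2\pi X|\im x|+2\pi Y|\im y|\bigr).
\end{equation}

To isolate the spin we must integrate over $\alpha$ in an interval of length $1$. The position of this interval is free. We choose it so that the frequencies stay inside the square $|\xi|+|\eta|<S$.

\begin{lemma}\label{geo}
Let $0<\eps<1$, $|K|\le(1-\eps)K_0$ and $|\alpha-KX/S^2|\le1/2$. Then $|\alpha|\le1$ and $|\xi|+|\eta|\le(1-\eps/2)S$.
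\end{lemma}

\begin{proof}
The first claim follows from $K_0X/S^2=X/(2Y)\le1/2$. Put $w=K/K_0$ and $p=K/S-\alpha$. Then $|p-w/2|\le1/2$, so each of $|w|$, $|p|$, $|w-p|$ is at most $1-\eps/2$. Moreover,
$$\xi-\eta=Sp,\qquad\xi+\eta=S\Bigl(w-\frac{Y-X}S\,p\Bigr).$$
The last bracket lies between $w$ and $w-p$, which proves the second claim.
\end{proof}

\begin{lemma}\label{dual}
Let $0<\eps<1$, $|K|\le(1-\eps)K_*$ and $|\alpha-KX/S^2|\le1/2$. Then, with $\delta=(a-b)\eps/2$,
$$\int|\widehat f_{K,\alpha}|\,d\rho\lessapprox e^{2\pi(a-\delta)S}.$$
\end{lemma}

\begin{proof}
Split the integral according to which of $x,y$ are real. By \eqref{ftb}, Lemma \ref{count} and Lemma \ref{low} (applied on unit intervals of the real variable), it is
\begin{equation}\label{four}
\lessapprox e^{2\pi a(|\xi|+|\eta|)}+e^{-\eta^2+2\pi L(|\xi|,Y)}+e^{-\xi^2+2\pi L(|\eta|,X)}+e^{2\pi bS}.
\end{equation}
The last term is small enough, and so is the first by Lemma \ref{geo}. That lemma also shows that, in both middle terms, the first two entries in the definition of $L$ are at most $(a-\delta)S$. For the third entry we use $|\alpha|\le1$ and $X\le Y$, which give
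$$|\xi|+Y\le|K|+Y+|\eta|,\qquad|\eta|+X\le Y+|\alpha|X\le|K|+Y+|\xi|.$$
By the definition of $K_*$ we have $b(|K|+Y)\le aS-\eps(aS-bY)\le(a-\delta)S$. The remaining factors $e^{2\pi b|\eta|}$ and $e^{2\pi b|\xi|}$ are absorbed by the Gaussians in \eqref{four}.
\end{proof}

We can now count the states of spin $J$ with a smooth weight.

\begin{lemma}\label{smooth}
Let $\varphi$ be a fixed function with $\widehat\varphi\in C_c^\infty(-1,1)$, and let
$$\Phi(x,y)=\varphi\bigl(K_*(x-X)\bigr)e^{-\pi(x-X)^2-\pi(y-Y)^2}.$$
Then, as $X^2Y\to\infty$,
$$\int_{x,y\in\R,\ j=J}\Phi\,d\rho=\frac{\omega(X)\omega(Y)}{YK_*}\bigl(\widehat\varphi(0)+o(1)\bigr).$$
\end{lemma}

\begin{proof}
All spins are integers, so Fourier inversion and Lemma \ref{sum} give
\begin{equation}\label{dec}
\int_{j=J}\Phi\,d\mu=\frac1{K_*}\iint_{|\alpha-KX/S^2|\le1/2}\widehat\varphi\Bigl(\frac K{K_*}\Bigr)\left(\int\widehat f_{K,\alpha}\,d\mu\right)d\alpha\,dK.
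\end{equation}
By Lemma \ref{dual}, the contribution of $\rho$ to the right side is $O(S^{-3}e^{2\pi aS})$.

Use \eqref{ft} to regard $\int\widehat f_{K,\alpha}\,d\vac$ as a function $W(\xi,\eta,\alpha)$ of three independent variables. For $|\alpha|\le1$, both $W$ and $\partial W/\partial\alpha$ are $O(e^{2\pi aS-(\xi^2+\eta^2)/2})$. We have $d\alpha\,dK=d\xi\,d\eta/Y$, $\alpha=\eta/Y$ and $|K|\le|\xi|+|\eta|$. The domain in \eqref{dec} contains the square $|\xi|+|\eta|\le Y/4$. So we may replace $W$ by $W(\xi,\eta,0)$, replace $\widehat\varphi(K/K_*)$ by $\widehat\varphi(0)$ and integrate over the whole plane, with total error $O(S^{-3}e^{2\pi aS})$. By Lemma \ref{sum},
$$W(\xi,\eta,0)=\iint e^{-\pi(u^2+v^2)}\omega(X+u)\omega(Y+v)e(\xi u+\eta v)\,du\,dv,$$
and the integral of this function over the plane is $\omega(X)\omega(Y)$.

It remains to remove the vacuum and the non-real points from the left side of \eqref{dec}. If $y\notin\R$, then also $x\notin\R$, since $J\ge0$. Such points and the vacuum contribute $O(e^{-\pi Y^2+O(Y)})$. If $x\notin\R$, integration by parts gives $\varphi(K_*(x-X))\ll_n(K_*X)^{-n}e^{2\pi K_*|x|}$ for every $n$. Hence the points with $x\notin\R$, $y\in\R$ contribute
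$$\ll_n(K_*X)^{-n}M(Y,K_*)\lessapprox(K_*X)^{-n}e^{2\pi aS},$$
because $L(Y,K_*)\le aS$. As $K_*X\gg S^{1/2}$, this is again $O(S^{-3}e^{2\pi aS})$.

By \eqref{om}, the ratio of $S^{-3}e^{2\pi aS}$ to $\omega(X)\omega(Y)/(YK_*)$ is $O(1/Y+1/(X^2Y))$, which tends to zero.
\end{proof}

The last ingredient is a smooth form of Selberg's construction.

\begin{lemma}\label{sel}
For any bounded interval $I$ and $\eps>0$ there are real functions $\varphi_-\le\mathbf 1_I\le\varphi_+$ with $\widehat\varphi_\pm\in C_c^\infty(-1,1)$ and $\bigl|\widehat\varphi_\pm(0)-(|I|\pm1)\bigr|<\eps$.
\end{lemma}

\begin{proof}
For every $\kappa>0$ there are continuous integrable functions $F_-\le\mathbf 1_I\le F_+$ with Fourier transforms supported in $[-\kappa,\kappa]$ and $\int F_\pm=|I|\pm1/\kappa$; see \cite{Vaa}. Take $\kappa<1$ close to $1$, and a function $h$ with $\widehat h\in C_c^\infty$ and $0\le h\le h(0)=1$. For small $\delta$ we may take $\varphi_-(t)=F_-(t)h(\delta t)$ and $\varphi_+(t)=F_+(t)h(\delta t)/\inf_{u\in I}h(\delta u)$.
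\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $n=N_J([\Delta,\Delta+\lambda G])$. Since $K_*X\to\infty$, for $x>0$ this interval of dimensions corresponds to $0\le K_*(x-X)\le\lambda+o(1)$. These values of $x$ give two arcs of the curve $j=J$, each of mass $n/4$. The Gaussian factor in $\Phi$ is $1+o(1)$ on the arc with $y>0$ and $o(1)$ on the other. Apply Lemma \ref{smooth} to the minorant of $[0,\lambda-\eps]$ and the majorant of $[0,\lambda+\eps]$ from Lemma \ref{sel}, and let $\eps\to0$. The stated inequalities follow, because
$$\frac{4\omega(X)\omega(Y)}{YK_*}=G\,\mathcal C.$$

Finally, put $p=Y/S\in[1/2,1]$. The equality $K_*=K_0$ means that $b(p+1/(2p))\le a$. Since $p+1/(2p)\le3/2$, it holds whenever $b\le2a/3$, that is, for $\tau\ge5a^2/9=5(c-1)/108$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
At bounded twist we have $Y\sim\sqrt{2|J|}$ and
$$G\sim\max\Bigl(4,\frac{2b}{a-b}\Bigr)\frac XY.$$
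For fixed $\lambda>1$ the lower bound of Theorem \ref{main} is positive as soon as the twist exceeds $a^2+C|J|^{-1/2}$ with $C$ large. This gives (i). For (ii), take $\lambda$ large and approximate $I$ from inside and outside by unions of consecutive windows of length $\lambda G$. On each of them $\mathcal C$ is constant up to a factor $1+o(1)$. For (iii), note that $X/Y\to1$ at fixed spin.
\end{proof}

\section{Proof of optimality}

In this section we prove Theorem \ref{sharp}. We multiply the Cardy density, near a sparse sequence of points, by a periodic function which vanishes on most of its period. All frequencies created in this way lie just outside the square of Lemma \ref{geo}. For this reason the terms needed to restore \eqref{mod} are too small to destroy positivity.

We keep the coordinates $x,y$ and the notation $j=(y^2-x^2)/2$, and put $r=|x|+|y|$. Let $\sigma$ be the measure $dx/|y|=dy/|x|$ on the real hyperbolas $j\in\Z$. All measures below are real and even in each variable, and $\|\nu\|$ denotes total variation. We call $\nu$ \emph{invariant} if $\int e^{-\pi sx^2-\pi ty^2}d\nu$ converges absolutely and satisfies \eqref{mod}.

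A \emph{seed} is a finite, compactly supported measure on the set $x^2,y^2\in\R$, $j\in\Z$, with total mass zero on each spin. Put
$$\nu^\sharp(\beta;\xi,\eta)=\int e(-\beta j)\cos(2\pi\xi x)\cos(2\pi\eta y)\,d\nu.$$
For a seed this is $O(\xi^2+\eta^2)$ near the origin, uniformly in real $\beta$.

\begin{lemma}\label{poi}
If $\nu$ is a seed, then $\nu+D_\nu\sigma$ is invariant, where
\begin{equation}\label{D}
D_\nu(x,y)=\sum_{q\ge1}\frac1q\sum_{\substack{p,d\bmod q\\pd\equiv1}}e\Bigl(-\frac{dj}q\Bigr)\nu^\sharp\Bigl(\frac pq;\frac xq,\frac yq\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
The series converges absolutely, and the substitution $(p,d)\mapsto(-p,-d)$ shows that it is real. For $\im z>0$ put
$$\Theta_\nu(z)=\sqrt{\im z}\int e^{\pi i(zx^2-\bar zy^2)}d\nu.$$
This function has period $1$. The mass condition makes it $O((\im z)^{3/2})$ as $\im z\to0$. So the sum of $\Theta_\nu(\gamma z)$ over $\gamma\in\Gamma_\infty\backslash\mathrm{PSL}_2(\Z)$, where $\Gamma_\infty$ is the group of translations, converges absolutely and is unchanged by $z\mapsto-1/z$.

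Let $\gamma$ have bottom row $(q,d)$ with $q\ge1$ and upper left entry $p$. Then $\gamma z=p/q-1/(q^2(z+d/q))$. The Fourier transform of a Gaussian gives
$$\Theta_\nu(\gamma z)=\frac{\sqrt{\im z}}q\iint_{\R^2}H(x,y)\,e\Bigl(-\frac{dj}q\Bigr)dx\,dy,$$
where $H=e^{\pi i(zx^2-\bar zy^2)}\nu^\sharp(p/q;x/q,y/q)$. As $H=O(r^2)$ at the origin, the function $t\mapsto\int_{j=t}H\,dx/|y|$ is continuous, and it decreases rapidly. Poisson summation over $d$ in a class modulo $q$ therefore replaces $dx\,dy$ by $d\sigma$. So the sum over $\gamma$ equals $\Theta_{\nu+D_\nu\sigma}(z)$. This proves \eqref{mod} for $s=-iz$, $t=\bar s$, and hence for all $s,t$ by analyticity.
\end{proof}

We need two estimates for $D_\nu$. Suppose first that the seed $\nu$ is carried by real points with $r\le2S$, and that at a given point $(x,y)$ all the values of $\nu^\sharp$ in \eqref{D} have modulus at most $\theta$. Then
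\begin{equation}\label{triv}
D_\nu(x,y)\ll\sum_{q\ge1}\min\Bigl(\theta,\frac{\|\nu\|S^2r^2}{q^2}\Bigr)\ll Sr\sqrt{\theta\|\nu\|}.
\end{equation}
One can always take $\theta=\|\nu\|$. The second estimate uses vanishing moments.

\begin{lemma}\label{mom}
Let $n\ge2$. Suppose that $\nu$ is carried by the real points of one spin $j\ge0$ with $t_0\le x^2\le t_0+\ell$, where $t_0\ge0$, and that $\int x^{2k}d\nu=0$ for $0\le k<n$. Then
$$D_\nu\ll_n\|\nu\|\min\bigl(\ell r^2,\ \ell r/\sqrt{t_0}\bigr)^n.$$
\end{lemma}

\begin{proof}
For $t\ge t_0$ the $k$-th derivative of $\cos(w\sqrt t)$ is $\ll_k\min(w^2,|w|/\sqrt{t_0})^k$. This follows from the power series if $|w|\sqrt t\le1$ and from the chain rule otherwise. Now expand $\cos(2\pi\xi\sqrt t)\cos(2\pi\eta\sqrt{t+2j})$ at $t_0$ by Taylor's formula. The polynomial part is annihilated by $\nu$. So the $q$-th term of \eqref{D} is at most a constant times $q^{-n}$ times the stated bound.
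\end{proof}

The next measure will correct signs in a bounded region.

\begin{lemma}\label{ref}
There is an invariant measure $u_0\delta_{x=y=0}+U\sigma$ with $u_0>0$ and $0\le U\ll1+r^2$, such that $U\gg r$ on every bounded part of the hyperbolas.
\end{lemma}

\begin{proof}
For $t>0$ consider the lattice $x+y=\sqrt2\,kt$, $y-x=\sqrt2\,l/t$ with $k,l\in\Z$. It has covolume $1$, its points have spin $kl$, and its dual is its image under $x\mapsto-x$. So its counting measure satisfies \eqref{mod} by Poisson summation. Integrate against $e^{-t-1/t}dt/t$. The result is even. It consists of an atom at the origin and, with respect to $\sigma$, the density
$$\sum_{k\ge1,\ k\mid j}e^{-p/k-k/p},\qquad p=|x+y|/\sqrt2.$$
This density is $O(1+r^2)$, and it is positive and continuous away from the origin. To obtain $U$, add $r$ on the spin $j=0$. The added measure has partition function proportional to $(s+t)^{-1/2}$, which satisfies \eqref{mod}.
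\end{proof}

Choose a bounded function $F_0$, with compact support away from the origin, such that $\nu_0=\vac+F_0\sigma$ is a seed. Let $V=D_{\nu_0}$, and let $V_1$ be its term with $q=1$. Then $V_1=\omega(x)\omega(y)+O(1)$. The $q$-th term is $O(e^{2\pi ar/q})$, and it is $O(r^2/q^2)$ for $q\ge r$. Hence
\begin{equation}\label{V}
V=\omega(x)\omega(y)+O(re^{\pi ar})\quad(r\ge1),\qquad V=O(r^2)\quad(r\le1).
\end{equation}

We now describe the modulation. We may assume $J_n\ge0$ and $\eps<1/10$, and from here on constants may depend on $\eps$. Fix an integer $n_0>12/\eps$ and put $N=2n_0+1$. Fix a smooth even function $\chi\ge0$ of period $1$ and mean $1$ which vanishes on $[\eps,1-\eps]$ and is at least $1$ near $0$.

Let $X,Y,S,K_0$ correspond to $(\Delta_n,J_n)$ with $n$ large. Put
$$K=(1+\eps)K_0,\qquad R=S^{2/3},\qquad\alpha_0=\lim_{n\to\infty}K_0/S.$$
Let $Q$ be the square of half-side $3R$, with sides parallel to the axes, centred at $(0,Y)$ in case (a) and at $(X,Y)$ in case (b). Convolve $e^{-\pi(x^2+y^2)}$ with the indicator of the concentric square of half-side $R$. Multiply the result by a smooth symmetric cutoff with values in $[0,1]$ and bounded derivatives, supported in $Q$ and equal to $1$ on the square of half-side $2R$. Call the product $w$, and set
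$$m_n=1+w\cdot\bigl(\chi(Kx+\alpha_0j)-1\bigr)\quad\text{on }Q.$$
In case (a) we have $\alpha_0=1/2$, so this function is even in $x$ on the hyperbolas. Let $Q_n$ be the union of $Q$ and its reflections in the axes. Extend $m_n$ to $Q_n$ by evenness, and by $1$ outside $Q_n$.

We call a quantity \emph{negligible} if it is $O_C(e^{-CS})$ for every $C$.

\begin{lemma}\label{osc}
Let $u,v$ be bounded complex numbers, and let $\beta,\xi,\eta$ be real with $|\xi|+|\eta|\le2S$. Suppose that either

{\rm(i)} $|\xi|+|\eta|X/Y\le(1+\eps/4)K_0$, or

{\rm(ii)} $\beta=0$ and $|\xi|+|\eta|\le(1+\eps/4)S$.

\noindent Then $\int_Q(m_n-1)\,e(ux+vy)\,e(\beta j-\xi x-\eta y)\,d\sigma$ is negligible, uniformly in these parameters.
\end{lemma}

\begin{proof}
Expand $\chi-1$ in its absolutely convergent Fourier series and apply Poisson summation in $j$. For each $k\ne0$ we have to sum, over $l\in\Z$, the integrals
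$$\iint w\,e(ux+vy)\,e(kKx+\alpha j-\xi x-\eta y)\,dx\,dy,\qquad\alpha=k\alpha_0+\beta+l.$$
Two integrations by parts in $y$ bound such an integral by $e^{O(S)}(1+|\alpha|)^{-2}$, uniformly in $k$. So it is enough to show that each integral is uniformly negligible.

Removing the cutoff from $w$ costs $e^{-\pi R^2+O(S)}$, which is negligible. We are left with a superposition of Gaussian integrals with centres $(X,Y)+O(R)$. The factor $e(ux+vy)$ shifts the centres and frequencies by $O(1)$ and contributes $e^{O(S)}$. As in \eqref{ft}, each Gaussian integral is at most
$$e^{O(S)}\exp\left(-\frac{\pi\,|P+O(R(1+|\alpha|))|^2}{1+\alpha^2}\right),\qquad P=(\xi_0-\xi,\ \eta_0-\eta),$$
where $\xi_0=kK-\alpha X$ and $\eta_0=\alpha Y$. It therefore suffices to prove that $|P|\gg S(1+|\alpha|)$. For $|\alpha|\ge8$ this is clear from the second coordinate, so we only need $|P|\gg S$.

In case (i) this follows from $|\xi_0+\eta_0X/Y|=|k|K\ge(1+\eps)K_0$.

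In case (ii) we show that $|\xi_0|+|\eta_0|\ge(1+\eps/3)S$. If $|k|\ge2$, the left side is at least $2K\ge(1+\eps)S$. By symmetry it remains to treat $k=1$. For $l\ge0$ we have
$$\xi_0+\eta_0\ge K+\alpha_0(Y-X)=S+\eps K_0+o(S),$$
and for $l\le-1$ we have
$$\xi_0-\eta_0\ge K+(1-\alpha_0)S=S+\eps K_0+o(S).$$
Since $K_0\ge S/2$, the lemma follows.
\end{proof}

We apply the modulation to $V-S^N$ rather than to $V$. The unmodulated part $S^N$ will absorb errors of polynomial size.

\begin{lemma}\label{comb}
For large $n$ there is a seed $\nu_n=F_n\sigma$, carried by $S/2\le r\le2S$, such that $|F_n-(m_n-1)(V-S^N)|\le1$ and
\begin{align}
|D_{\nu_n}|&\le re^{-S}&&\text{on $Q_n$ and for $r\le S/2$},\label{c1}\\
|D_{\nu_n}|&\le r\min\bigl(e^{7aS},e^{2\pi a(1-\eps/6)r}\bigr)&&\text{everywhere}.\label{c2}
\end{align}
\end{lemma}

\begin{proof}
Let $\nu'=(m_n-1)V_1\sigma$ and $\nu''=(m_n-1)(V-V_1-S^N)\sigma$. Then
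$$\|\nu'\|\le e^{2\pi aS+O(R)},\qquad\|\nu''\|\le e^{\pi aS+O(R)}.$$
The $q$-th term of $V$ is a superposition, with bounded total weight, of functions $e(\beta j+ux+vy)$ with bounded $u,v$. Here $\beta=0$ if $q=1$. For any $C$, the terms with $q>e^{CS}$ add up to $O(S^2e^{-CS})$ on $Q$. So Lemma \ref{osc} shows that $(\nu'')^\sharp$ is negligible under condition (i), and that $(\nu')^\sharp$ is negligible under either condition.

Taking $\xi=\eta=0$ and integrating in $\beta$, we see that both measures have negligible mass on each spin. Only $O(S^2)$ spins occur. Thus we can turn $\nu'$ and $\nu''$ into seeds by adding negligible densities on arcs in $S/2\le r\le2S$. The estimates above are unaffected. Let $\nu_n$ be the sum of the two seeds.

If $r\le(1+\eps/4)S$, then in \eqref{D} the term $q=1$ satisfies (ii), and all other terms satisfy (i) because $K_0\ge S/2$. By \eqref{triv}, $D_{\nu'}/r$ is negligible in this range, which includes $Q_n$.

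If $r\le(1+\eps/4)S/2$, all terms satisfy (i). The same is true on $Q_n$, where
$$|x|+|y|X/Y\le2X+O(R)\le K_0+O(R).$$
So $D_{\nu''}/r$ is negligible on both sets. This proves \eqref{c1}.

Outside these two ranges of $r$ we use \eqref{triv} with $\theta$ equal to the total variation. Since $(1+\eps/4)^{-1}\le1-\eps/5$, we obtain \eqref{c2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Write $S_n$ for the value of $S$ at step $n$. Pass to a subsequence such that $S_1$ is large and $S_n\ge\sum_{k<n}e^{7aS_k}$. The implied constants below do not depend on this subsequence. Let $m=\prod m_n$, so that $0\le m\le\max\chi$. The construction has three steps.

\emph{Step 1: the density near the axes.} The main term in \eqref{V} vanishes on the axes, so we add a correction there. Fix a bounded even function $\psi$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$, with $\int\psi(t)t^{2k}dt=0$ for $0\le k<n_0$. For $j\ge1$ put $y_j=\sqrt{2j}$ and $\delta_j=e^{-\pi a\eps y_j/12}$. Let $h_j$ be the minimum of $m$ on the arcs $|x|\le\delta_j$ of spin $j$. On this spin define
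$$B=c_0h_j\delta_j^2e^{2\pi ay_j}\,\psi(x/\delta_j)\,|y|/y_j.$$
For $j\le-1$ exchange $x$ and $y$, and for $j=0$ put $B=0$.

On each spin $B\sigma$ is a seed. Let $D_B$ be the sum of the corresponding functions \eqref{D}. By Lemma \ref{mom} and the choice of $n_0$,
$$D_B\ll\sum_{j\ge1}e^{2\pi ay_j}(\delta_jr)^{2n_0}\ll r^{N-1}.$$

We claim that $m\ll h_j$ on the arcs just used. Only case (a), inside $Q_n$, needs checking, and there $K\delta_j=o(1)$. For even $j$ we have $1\le m\le\max\chi$. For odd $j$ we have $m=1-w$. This is at least $1/2$ near any point where the cutoff differs from $1$. Elsewhere it is the convolution of a Gaussian with the indicator of the complement of a square, and the gradient of its logarithm is $O(R)$. As $R\delta_j=o(1)$, the claim follows.

By \eqref{om}, we can fix $c_0>0$ so that $|B|\le\frac12m\,\omega(x)\omega(y)$ on the outer halves $\delta_j/2\le|x|\le\delta_j$ of the arcs. On the inner halves $B\gg m\delta_j^2e^{2\pi ar}$. Consequently,
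\begin{equation}\label{big}
m\,\omega(x)\omega(y)+B\gg m\,e^{2\pi a(1-\eps/12)r}\qquad(r\ge3).
\end{equation}

\emph{Step 2: positivity.} Let $C_1$ be a large constant and
$$\mathcal D_0=C_1U+F_0+V+\sum_{n\ge1}(F_n+D_{\nu_n})+B+D_B.$$
All series converge absolutely, with majorants that are $O(r)$ near the origin and grow at most exponentially. So Lemmas \ref{poi} and \ref{ref} show that
\begin{equation}\label{meas}
\vac+C_1u_0\delta_{x=y=0}+\mathcal D_0\sigma
\end{equation}
is invariant. We show that $\mathcal D_0\ge r^N/3$ on all hyperbolas.

Outside the sets $Q_n$ we have $m=1$. There \eqref{c1} and \eqref{c2} give $\sum|D_{\nu_n}|\ll r+r^2e^{2\pi a(1-\eps/6)r}$. By \eqref{V} and \eqref{big}, we get $\mathcal D_0\ge r^N$ for $r\ge r_0$, where $r_0$ does not depend on $C_1$.

We may assume $S_1>2r_0$. For $r\le r_0$ all terms other than $C_1U$ are then $O(r)$. We fix $C_1$ so that $\mathcal D_0\ge r^N$ here as well.

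On $Q_n$ we bound $D_{\nu_k}$ by \eqref{c1} for $k\ge n$ and by $re^{7aS_k}$ for $k<n$. This gives
\begin{equation}\label{box}
\mathcal D_0=\bigl[m(V-S_n^N)+B\bigr]+S_n^N+O(S_n^{N-1}).
\end{equation}
By \eqref{V} and \eqref{big}, the bracket is $\gg m\,e^{2\pi a(1-\eps/12)r}\ge0$. Since $r\sim S_n$, the required bound follows.

\emph{Step 3: emptying the gaps.} On the spin $J_n$, within distance $O(1/S_n)$ of $(X,Y)$, choose an arc $I_n$ along which $Kx+\alpha_0J_n$ runs through $[\eps,1-\eps]$ modulo $1$. Within the same distance choose an arc $I_n'$ of length $\asymp1/S_n$ on which $\chi\ge1$. We include their reflections in the axes.

On $I_n$ we have $B=0$, and $m=1-w$ is negligible. So \eqref{box} gives $\mathcal D_0\le2r^N$ on $I_n$. On $I_n'$ we have $m\ge1$, and \eqref{box} gives $\mathcal D_0\ge e^{\pi aS_n}$.

Consider the Banach space of even Borel functions $g$ on $\bigcup I_n$ with norm $\|g\|=\sup|g|/r^N$. Let $\kappa_n(g)$ be the measure which equals $-g\sigma$ on $I_n$, equals a polynomial of degree less than $N$ in $t=x^2$ times $dt$ on $I_n'$, and annihilates $1,t,\dots,t^{N-1}$. It is unique and linear in $g$.

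In the variable $t$, the arcs $I_n$, $I_n'$ and their convex hull all have length $\asymp X/S_n$. After rescaling the hull to unit length, we see that $\kappa_n(g)$ has density $O(\|g\|S_n^N)$ with respect to $\sigma$. Its total variation is $O(\|g\|S_n^{N-2})$. Lemma \ref{mom}, with $\ell\asymp X/S_n$ and $t_0\asymp X^2$, now gives
$$Tg:=\sum_nD_{\kappa_n(g)}\ll\|g\|\,r^N\sum_nS_n^{-2}.$$
For large $S_1$ we therefore have $|Tg|\le\|g\|r^N/10$ everywhere. By the contraction principle, the equation $g=\mathcal D_0+Tg$ on $\bigcup I_n$ has a solution with $\|g\|\le3$.

Add to \eqref{meas} the invariant measure $\sum\kappa_n(g)+(Tg)\sigma$. The resulting density is zero on every $I_n$. On $I_n'$ it is at least $e^{\pi aS_n}-O(S_n^N)>0$. Elsewhere it is at least $r^N/3-3r^N/10\ge0$. Apart from the vacuum, the measure is carried by real points, so we have obtained a spectrum with twist gap $a^2$.

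Along a fixed spin $d\Delta=2x\,dx$. Hence $I_n$ corresponds to an interval of dimensions, at distance $O(G_0)$ from $\Delta_n$, of length
$$(1+o(1))\frac{2X(1-2\eps)}{(1+\eps)K_0}\ge(1-4\eps)G_0.$$
Replacing $\eps$ by $\eps/4$ completes the proof.
\end{proof}

\section{Conclusion}

Positivity, a twist gap and modular invariance force Cardy's formula in every window much longer than $4XY/(X+Y)^2$, and they allow empty windows of almost exactly this length. At bounded twist this scale has order $|J|^{-1/2}$. A proof of smaller spacings, such as the exponentially small ones expected in chaotic theories, must therefore use further information about the spectrum.

Two questions are left open. For $\tau<5(c-1)/108$ we know the order of the largest gap, but not always the best constant. We also have not shown that the examples of Theorem \ref{sharp} can be chosen discrete with integer multiplicities.

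\end{document}
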